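\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bb}[1]{\llbracket {#1}\rrbracket}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\Sym}{Sym}

\title[A direct proof of the free product formula]{A direct proof of the free product formula\\ for the sofic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

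\begin{document}
\begin{abstract}
An elementary, self-contained proof is given of the Graham--Pichot formula
\[
s(G)=\h(G_1^0)s(G_1)+\h(G_2^0)s(G_2)-\h(G_3^0)s(G_3)
\]
for the sofic dimension of a probability measure preserving groupoid $G=G_1*_{G_3}G_2$ with $G_3$ amenable. The factors need not be ergodic, and only one of them has to be $s$-regular.
\end{abstract}

\maketitle

Consider a finitely generated group $G$, and count the ways of assigning permutations of $d$ points to its generators so as to obtain an approximately free approximate action. The sofic dimension is, roughly, the exponent $s(G)$ for which this number grows like
\[
(d!)^{s(G)}.
\]
It was modelled on Voiculescu's free entropy dimension by Dykema, Kerr and Pichot \cite{DKP1,DKP2}, who define it for every discrete probability measure preserving (pmp) groupoid; see \S\ref{S-background}. For groups it was found independently by Ab\'ert, Bowen and Nikolov.

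Under regularity hypotheses, $s$ is additive for free products amalgamated over an amenable part. This has been proved:
\begin{enumerate}
\item for equivalence relations, using the Connes--Feldman--Weiss theorem \cite[Theorem 1.2]{DKP1};
\item for groups, using Ornstein--Weiss quasi-tilings \cite[Theorem 4.10]{DKP2}, and for actions of free products without amalgamation \cite[Theorem 6.4]{DKP2};
\item for groupoids with ergodic factors, by Graham and Pichot \cite[Theorem 1]{GP}.
\end{enumerate}
The only proof of (3) that we know is the original one. It shows that $s$ is unchanged by passing to a Bernoulli extension, establishes a scaling formula, and then applies (1).

The proof below uses none of these results. Its main step is to count, for given finite models of $G_1$ and $G_2$ on $d$ points, the bijections along which they can be glued into a model of $G$. When the unit spaces coincide, the relevant number is about $(d!)^{\beta(G_3)}$, where for a pmp groupoid $H$ with source fibers $H_x$ and Haar measure $\h$ we put
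\[
\beta(H):=\int_{H^0}\frac{1}{|H_x|}\dd\h(x).
\]
To produce the gluings, we let each point pick the first element, in a random order, of an almost invariant set around it. Points that make the same choice form a tile, and the tiles of the two models are then matched at random. A double count gives the formula.

\begin{theorem}\label{T-main}
Suppose that the discrete pmp groupoid $G$ splits as $G_1*_{G_3}G_2$, with $G_3$ amenable and at least one of $G_1$, $G_2$ $s$-regular. Then
\[
s(G)=\h(G_1^0)s(G_1)+\h(G_2^0)s(G_2)-\h(G_3^0)s(G_3).
\]
If both $G_1$ and $G_2$ are $s$-regular, so is $G$.
\end{theorem}

Here $\h(G^0)=1$, the sets $G_1^0$ and $G_2^0$ have positive measure, and $s(G_i)$ refers to the renormalized measure on $G_i^0$. The last term is $0$ if $\h(G_3^0)=0$. The right side is read as $-\infty$ whenever $s(G_1)$ or $s(G_2)$ is $-\infty$. Dropping ergodicity also shortens the proof: we may add the missing units to each $G_i$, so no scaling formula is needed.

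Several of the ideas are borrowed. Making two models free by a random conjugation goes back to Voiculescu \cite{Voi}. It was adapted to amalgamated products in \cite{BDJ}, and to permutations in \cite{CD,DKP1,DKP2}, whose overall strategy we keep. The existence of gluings over an amenable subgroup is due to Elek--Szab\'o \cite{ES} and P\u{a}unescu \cite{Pau}; see also Popa \cite{Popa}. Comparing two graphs through a locally computed random partition is the method of Newman and Sohler \cite{NS}, building on \cite{HKNO}, and random tilings are derived from Reiter functions in \cite{ET}. Our rule for forming tiles is Broder's min-hash \cite{Bro}. Independent labels are controlled by Chebyshev's inequality as in \cite[Theorem 8.1]{Bow} and \cite{GP}; they are all that remains here of the Bernoulli shift. Lemmas \ref{L-poly}, \ref{L-gen} and \ref{L-extend} are short forms of approximation arguments in \cite{DKP1,DKP2}. What we add is a combination of these ideas that works directly on any groupoid. Every step is proved below, from the Lusin--Novikov theorem, Stirling's formula and elementary probability.

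Definitions are collected in \S\ref{S-background}, and \S\ref{S-local} describes the local structure of a model. In \S\ref{S-pairs} we pass between models of $G$ and pairs of models of the factors. The tiles are built in \S\ref{S-tiling} and matched in \S\ref{S-gluing}. Unequal unit spaces are treated in \S\ref{S-units}, and the count is made in \S\ref{S-proof}.

\section{Background on $s(G)$}\label{S-background}

Let $G$ be a discrete pmp groupoid with unit space $X=G^0$, source map $\s$, fibers $G_x=\s^{-1}(x)$ and Haar measure $\h$. Null sets are ignored. We write $\bb G$ for the inverse monoid of partial bisections, that is, of Borel subsets of $G$ on which source and range are injective. By the Lusin--Novikov theorem, $G$ is a countable disjoint union of such sets.

We identify $s\in\bb G$ with its indicator function, which is a partial isometry in the von Neumann algebra $LG$. Then $s^*=s^{-1}$, disjoint unions are sums, subsets of $X$ are projections, and
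\[
\tau(s)=\h(s\cap X),\qquad \|a\|_2^2=\tau(a^*a)=\int_G|a|^2\dd\h .
\]
In the same way, the set $\bb d$ of partial permutations of $[d]=\{1,\dots,d\}$ lies in the matrix algebra $\M_d$, with normalized trace $\tr$ and $\|a\|_2^2=\tr(a^*a)$. For $a,b\in\bb d$, the number $\|a-b\|_2^2$ lies between the normalized Hamming distance and its double.

Throughout, $0<\e<1/4$. Two partial permutations in a $\|\cdot\|_2$-ball of radius $\e$ differ at no more than $4\e^2d$ points. So for large $d$ and all $a\in\M_d$,
\begin{equation}\label{E-ball}
|\{b\in\bb d:\|a-b\|_2<\e\}|\le 2^d(d+1)^{4\e^2d}\le d^{\e d}.
\end{equation}

\begin{definition}
A \emph{model} of $G$ on $[d]$ is a map $\sigma\colon\bb G\to\bb d$. For finite $F\subset\bb G$ and $\delta>0$, let $\SA_G(F,\delta,d)$ be the set of models with
\[
\|\sigma(st)-\sigma(s)\sigma(t)\|_2<\delta,\qquad|\tr\sigma(s)-\tau(s)|<\delta\qquad(s,t\in F).
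\]
For finite $E\subset\bb G$, let $|\cdot|_E$ count the distinct restrictions to $E$, and put
\[
s_E(G):=\inf_{F,\delta}\,\limsup_{d\to\infty}\frac{\log|\SA_G(F,\delta,d)|_E}{d\log d},\qquad s(G):=\sup_Es_E(G).
\]
Using $\liminf$ gives $\underline s_E(G)$ and $\underline s(G)$. The groupoid is \emph{$s$-regular} when $\underline s(G)=s(G)$.
\end{definition}

In \cite[\S1]{GP} the conditions are stated with the Hamming distance, on orthogonal sums of products of at most $n$ elements of $F\cup F^{-1}$. These sums form a finite set, and $F$ ranges over all finite sets, so the infima are the same. Note that $s(G)=-\infty$ exactly when some $\SA_G(F,\delta,d)$ is empty for all large $d$.

We say that a statement holds \emph{for fine models} if there are $F,\delta,d_0$ such that it holds for all $\sigma\in\SA_G(F,\delta,d)$ with $d\geq d_0$. These parameters may depend on any data fixed beforehand. Limits and the symbol $o(\cdot)$ are understood accordingly: $\varphi(\sigma)\to c$ means that, for each $\e$, we have $|\varphi(\sigma)-c|<\e$ for fine models. We write $a\approx b$ if $\|a-b\|_2\to0$. The same language applies to pairs of models on the same set $[d]$. Fineness passes to subgroupoids containing $X$, and $\SA_G(F,\delta,d)$ is invariant under the conjugations
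\[
\sigma^u(s):=u\sigma(s)u^{-1},\qquad u\in\Sym(d).
\]

We use the normal form description of $G=G_1*_{G_3}G_2$. Thus $G_3\subset G_1\cap G_2$, the subgroupoids $G_1$ and $G_2$ generate $G$, and a nonempty product of arrows taken alternately from $G_1\setminus(G_3\cup X)$ and $G_2\setminus(G_3\cup X)$ is never a unit.

Amenability is used in its standard weak Reiter form \cite[\S3.2]{ADR}. For a function $\xi$ on a pmp groupoid $H$ and $g\in H_x$, let $\xi_g$ be the function $k\mapsto\xi(kg^{-1})$ on $H_x$. Then $H$ is amenable if there are Borel functions $\xi^n\colon H\to[0,1]$, with sum $1$ on almost every $H_x$, such that
\begin{equation}\label{E-Reiter}
\lim_{n\to\infty}\int_h\|\xi^n_g-\xi^n_{\s(g)}\|_1\dd\h(g)=0\qquad(h\in\bb H).
\end{equation}

\section{Local statistics}\label{S-local}

A \emph{polynomial} $f$ is a linear combination of formal words in the letters $s$ and $s^*$, for $s\in\bb G$; the empty word stands for $1$. It has a value $\bar f\in LG$. Substituting $\sigma(s)$ for $s$ and $\sigma(s)^*$ for $s^*$ gives a matrix $f(\sigma)$, whose operator norm is bounded in terms of $f$ alone.

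\begin{lemma}\label{L-poly}
For every polynomial $f$ we have $\tr f(\sigma)\to\tau(\bar f)$ and $\|f(\sigma)\|_2\to\|\bar f\|_2$.
\end{lemma}

\begin{proof}
Let $a=\sigma(s)$ and $b=\sigma(s^{-1})$, so that $aba\approx a$ and $bab\approx b$. If $v\in\dom a$ and $abav=av$, then $bav=v$. Hence $b$ extends $a^{-1}$ outside $o(d)$ points. Likewise $a$ extends $b^{-1}$ outside $o(d)$ points, and so $b\approx a^*$. Multiplicativity now gives $w(\sigma)\approx\sigma(\bar w)$ for every nonempty word $w$, whence $\tr w(\sigma)\to\tau(\bar w)$. The first claim follows by linearity. The second is the first applied to $f^*f$.
\end{proof}

For finite $S\subset\bb G$, let $\Gamma_S(\sigma)$ be the graph on $[d]$ with an edge labelled $s$ from $v$ to $\sigma(s)v$, for each $s\in S$ and $v\in\dom\sigma(s)$. For $x\in X$, define $\Gamma_S(x)$ on $G_x$ in the same way, using the partial bijections $g\mapsto sg$. In either graph, $B_S(v,r)$ is the rooted labelled graph induced on the vertices within distance $r$ of $v$, edges being traversed in both directions. For given $S$ and $r$ there are finitely many such balls up to isomorphism. The next lemma says that models converge in the sense of Benjamini and Schramm; compare \cite{EL}.

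\begin{lemma}\label{L-local}
For every function $\varphi$ of the isomorphism class of a ball,
\[
\frac1d\sum_{v\in[d]}\varphi(B_S(v,r))\to\int_X\varphi(B_S(x,r))\dd\h(x).
\]
\end{lemma}

\begin{proof}
For a word $w$, let $D_w$ be the diagonal part of $w(\sigma)$, which is the projection onto its fixed points. With $p=\bar w\cap X$ and $q=\bar w\setminus X$, Lemma \ref{L-poly} gives $w(\sigma)\approx\sigma(p)^*\sigma(p)+\sigma(q)$. The first summand is diagonal and $\tr\sigma(q)\to0$, so $D_w\approx\sigma(p)^*\sigma(p)\approx\sigma(p)$. The proportion of points fixed by each of the words $w_1,\dots,w_k$ is therefore
\[
\tr(D_{w_1}\cdots D_{w_k})\to\h(\bar w_1\cap\dots\cap\bar w_k\cap X).
\]
The limit is the measure of the set of units $x$ which each $w_j$ fixes when acting on $G_x$. A ball of radius $r$ is determined by which words of length at most $2r+1$ in $S\cup S^*$ fix its root. So the lemma follows by inclusion--exclusion.
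\end{proof}

\begin{lemma}\label{L-few}
For any pmp groupoid $H$ and any $\e$, there is a finite set $K\subset\bb H$ such that, for fine models $\sigma_1,\sigma_2$ of $H$, at most $d^{(\beta(H)+\e)d}$ permutations $u$ satisfy $\sigma_1=\sigma_2^u$ on $K$.
\end{lemma}

\begin{proof}
By dominated convergence, choose $K$ with $\int|B_K(x,1)|^{-1}\dd\h(x)<\beta(H)+\e$. The graph $\Gamma_K(\sigma_2)$ has at most $\sum_v|B_K(v,1)|^{-1}$ components, which is less than $(\beta(H)+\e)d$ by Lemma \ref{L-local}. A permutation as in the statement is an isomorphism $\Gamma_K(\sigma_2)\to\Gamma_K(\sigma_1)$ of labelled graphs, so it is determined by the image of one vertex in each component.
\end{proof}

\section{Free pairs of models}\label{S-pairs}

In this section and the next two, $G=G_1*_HG_2$ with $G_1^0=G_2^0=H^0=X$, and $\beta:=\beta(H)$.

A word is \emph{mixed} if each of its letters carries an index $i\in\{1,2\}$ and comes from $\bb{G_i}$. It is evaluated on a pair $\pi=(\sigma_1,\sigma_2)$ of models of $G_1$ and $G_2$ by applying $\sigma_i$ to the letters of index $i$. A mixed word $w=s_n\cdots s_1$, with $n\ge1$ and no stars, is \emph{reduced} if its indices alternate and each $s_j$ is disjoint from $H$. In that case $\tau(\bar w)=0$.

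Countably many values of mixed words cover $G$, and each Borel subset of $\bar w$ has the form $\bar wp$ with $p\subset X$. Hence, given $\gamma>0$, we can choose for each $s\in\bb G$ a finite sum $f_s$ of mixed words, whose values are disjoint subsets of $s$, such that
\begin{equation}\label{E-approx}
\|s-\bar f_s\|_2<\gamma .
\end{equation}

\begin{lemma}\label{L-gen}
$s(G)=\sup s_{E_1\cup E_2}(G)$, where $E_i$ runs over the finite subsets of $\bb{G_i}$.
\end{lemma}

\begin{proof}
Given $E$ and $\e$, take $\gamma=\e$, and let $E_i$ consist of the letters of index $i$ in the $f_s$, $s\in E$. By Lemma \ref{L-poly}, fine models satisfy $\|\sigma(s)-f_s(\sigma)\|_2<\e$ for $s\in E$. Since $f_s(\sigma)$ depends only on $\sigma|_{E_1\cup E_2}$, \eqref{E-ball} gives $s_E(G)\le s_{E_1\cup E_2}(G)+\e|E|$.
\end{proof}

\begin{definition}
Let $K\subset\bb H$ be finite, $W$ a finite set of reduced words, and $\eta>0$. The pair $\pi=(\sigma_1,\sigma_2)$ is \emph{$(K,W,\eta)$-free} if
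\[
\|\sigma_1(h)-\sigma_2(h)\|_2<\eta\quad(h\in K),\qquad\tr w(\pi)<\eta\quad(w\in W).
\]
\end{definition}

\begin{lemma}\label{L-extend}
Fix finite sets $F\subset\bb G$, $E_i\subset\bb{G_i}$ and $\delta,\e>0$. There are $K,W,\eta$ such that, for every $(K,W,\eta)$-free pair of fine models, some $\sigma\in\SA_G(F,\delta,d)$ satisfies $\|\sigma(s)-\sigma_i(s)\|_2<\e$ for $s\in E_i$ and $i=1,2$.
\end{lemma}

\begin{proof}
In this proof, limits are taken over $(K,W,\eta)$-free pairs $\pi$ as the models become finer, $K$ and $W$ increase, and $\eta\to0$.

We first show that $\tr w(\pi)\to\tau(\bar w)$ for every mixed word, by induction on its length. Lemma \ref{L-poly} covers length at most $1$. For a longer word, it allows us to replace stars by inverses, to split each letter as $(s\cap H)+(s\setminus H)$, and to expand. So assume that each letter is contained in $H$ or disjoint from $H$. If $w$ is reduced, then $\tr w(\pi)\to0=\tau(\bar w)$. If not, two adjacent letters have the same index, possibly after changing the index of a letter contained in $H$, and we merge them. These operations preserve $\bar w$, change $w(\pi)$ by $o(1)$ in $\|\cdot\|_2$, and shorten $w$. This completes the induction. As before, it follows that $\|f(\pi)\|_2\to\|\bar f\|_2$ for every linear combination $f$ of mixed words.

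Take $f_s$ as in \eqref{E-approx} with $3\gamma=\min(\delta,\e)$. The values of two summands $w,z$ of $f_s$ have disjoint domains and disjoint ranges. The words $w^*wz^*z$ and $ww^*zz^*$ then show that the domains of $w(\pi)$ and $z(\pi)$ overlap in $o(d)$ points, as do their ranges. Removing the overlaps gives a partial permutation $\sigma(s)\approx f_s(\pi)$. Since each $\bar f_s$ is a partial isometry,
\begin{align*}
\|\sigma(st)-\sigma(s)\sigma(t)\|_2&\to\|\bar f_{st}-\bar f_s\bar f_t\|_2<3\gamma,\\
|\tr\sigma(s)-\tau(s)|&\to|\tau(\bar f_s-s)|<\gamma,\\
\|\sigma(s)-\sigma_i(s)\|_2&\to\|\bar f_s-s\|_2<\gamma\qquad(s\in\bb{G_i}).
\end{align*}
The lemma requires only finitely many of these estimates.
\end{proof}

\section{Amenability and random tilings}\label{S-tiling}

\begin{lemma}\label{L-tiling}
Let $H$ be amenable, $K\subset\bb H$ finite and $\gamma>0$. There are a finite set $S\subset\bb H$, a finite set $\Theta$ of isomorphism classes of finite $K$-labelled graphs, and constants $\alpha_\theta\ge0$ for $\theta\in\Theta$, with the following property. For fine models $\sigma$ of $H$, the set $[d]$ can be partitioned into tiles so that:
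\begin{enumerate}[(a)]
\item two points of the same tile are at distance at most $2$ in $\Gamma_S(\sigma)$;
\item there are at least $(\beta-o(1))d$ tiles;
\item at most $2\gamma d$ edges of $\Gamma_K(\sigma)$ join different tiles;
\item the graph induced by $\Gamma_K(\sigma)$ on a tile, called its type, belongs to $\Theta$, and there are $(\alpha_\theta+o(1))d$ tiles of type $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonzero summable functions $a,b\geq0$ on a countable set, put
\[
J(a,b):=\frac{\|a-b\|_1}{\|\max(a,b)\|_1}\in[0,1].
\]
This is continuous for the $\ell^1$-norm, and unchanged when $a$ and $b$ are scaled by the same factor. We claim that some function $a=1_X+t_1+\dots+t_M$, with $t_j\in\bb H$, satisfies
\begin{equation}\label{E-J}
\sum_{h\in K}\int_hJ(a_g,a_{\s(g)})\dd\h(g)<\gamma .
\end{equation}
On probability vectors $J$ is at most the $\ell^1$-distance, so by \eqref{E-Reiter} the inequality holds with some $\xi=\xi^n$ in place of $a$. Partition $H$ into partial bisections $b_1,b_2,\dots$, and let $a^N=1_X+\lfloor N\xi\rfloor1_{b_1\cup\dots\cup b_N}$. This function has the required form, and $a^N/N\to\xi$ in $\ell^1(H_x)$ for almost every $x$. The claim follows by bounded convergence.

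Let $S=K\cup\{t_1,\dots,t_M\}$. For $v,y\in[d]$, let $a_v(y)$ be the number of occurrences of $y$ among the defined terms of the list $v,\sigma(t_1)v,\dots,\sigma(t_M)v$. The same recipe at a vertex $g$ of $\Gamma_S(x)$ gives $a_g$. Put
\[
A_v:=\{(y,l):1\le l\le a_v(y)\}\subset[d]\times[M+1].
\]
This set is nonempty. Give the elements of $[d]\times[M+1]$ independent uniform labels in $[0,1]$, and let $c(v)$ be the element of $A_v$ with the smallest label. \emph{The tiles are the nonempty fibers of $c$.}

If $c(v)=(y,l)$, then $v$ is $y$ or one of the $\sigma(t_j)^{-1}y$. This proves (a). It also shows that a tile has at most $M+1$ points, so there are finitely many possible types. By (a) the number of tiles is at least $\sum_v|B_S(v,2)|^{-1}$, and (b) follows from Lemma \ref{L-local} because $|B_S(x,2)|\le|H_x|$.

We have $c(v)=c(v')$ exactly when the smallest label in $A_v\cup A_{v'}$ occurs in $A_v\cap A_{v'}$. Therefore
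\[
\Pr\bigl(c(v)\ne c(v')\bigr)=\frac{|A_v\mathbin{\triangle}A_{v'}|}{|A_v\cup A_{v'}|}=J(a_v,a_{v'}).
\]
For $v'=\sigma(h)v$ with $h\in K$, this is a function of $B_S(v,2)$. By Lemma \ref{L-local} and \eqref{E-J}, the expected number of edges of $\Gamma_K(\sigma)$ joining different tiles is less than $\gamma d$ for fine models. So (c) has probability at least $1/2$.

Finally, let $Z_\theta$ be the number of points lying in tiles of type $\theta$. The type of the tile containing $v$ is determined by $B_S(v,3)$ and the labels over its vertices. By Lemma \ref{L-local}, $\mathbb E(Z_\theta)/d$ tends to a constant, which we write as $|\theta|\alpha_\theta$, where $|\theta|$ is the number of vertices. The types at points more than $6$ apart are independent, and degrees are at most $2|S|$, so $Z_\theta$ has variance $O(d)$. By Chebyshev's inequality, with probability $1-o(1)$ every $Z_\theta$ is within $d^{2/3}$ of its mean. Some labelling therefore gives both (c) and (d).
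\end{proof}

\section{Gluing two models}\label{S-gluing}

\begin{proposition}\label{P-glue}
Let $H$ be amenable, and fix $K,W,\eta,\e$. For fine models $\sigma_1$ of $G_1$ and $\sigma_2$ of $G_2$, there are at least $d^{(\beta-\e)d}$ permutations $u$ such that $(\sigma_1,\sigma_2^u)$ is $(K,W,\eta)$-free.
\end{proposition}

\begin{proof}
Let $\sigma_1$ and $\sigma_2$ act on disjoint copies $V_1$ and $V_2$ of $[d]$. Tile both sets by Lemma \ref{L-tiling}, applied to the restrictions to $\bb H$, with $4\gamma<\eta^2$. For each $\theta$ with $\alpha_\theta>0$, keep the same number $m_\theta=(\alpha_\theta+o(1))d$ of tiles of type $\theta$ on both sides, and identify each kept tile with a fixed graph of that type. Discard all other tiles. They cover the same number $o(d)$ of points on both sides, and we fix a bijection between these two sets of points.

Now match the kept tiles of $V_2$ with those of $V_1$, respecting types. With the identifications just made, each matching defines a bijection $u\colon V_2\to V_1$. By Lemma \ref{L-tiling}(b) and Stirling's formula, the set $U$ of these bijections has
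\[
|U|=\prod_\theta m_\theta!\geq d^{(\beta-o(1))d}
\]
elements. For $u\in U$ and $h\in K$, the maps $\sigma_1(h)$ and $\sigma_2^u(h)$ have the same edges inside kept tiles. So Lemma \ref{L-tiling}(c) gives
\[
\|\sigma_1(h)-\sigma_2^u(h)\|_2^2\le4\gamma+o(1)<\eta^2 .
\]
It remains to prove that, for $u$ uniform in $U$ and each reduced word $w=s_n\cdots s_1$,
\begin{equation}\label{E-free}
\mathbb E\bigl(\tr w(\sigma_1,\sigma_2^u)\bigr)\to0 .
\end{equation}
Markov's inequality then shows that at least half of the elements of $U$ work.

Let $i(j)$ be the index of $s_j$. If $v$ and $\sigma_{i(j)}(s_j)v$ lie in the same tile, then by Lemma \ref{L-tiling}(a) the point $v$ is fixed by $(z^*s_j)(\sigma_{i(j)})$ for some word $z$ of length at most $2$ in $S\cup S^*$. Since $\bar z\subset H$ and $s_j\cap H=\emptyset$, we have $\tau(\bar z^*s_j)=0$. By Lemma \ref{L-poly} there are only $o(d)$ such points. Let $a_j$ be $\sigma_{i(j)}(s_j)$ with all edges removed that stay in one tile or meet a discarded tile. Using the $a_j$ changes the trace in \eqref{E-free} by $o(1)$, uniformly in $u$.

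Extend $u$ to an involution of $V_1\sqcup V_2$. Fix $v_0\in V_{i(1)}$ and follow the path
\[
y_j=a_jv_{j-1},\qquad v_j=uy_j\qquad(1\le j\le n)
\]
for as long as it is defined. The point $v_0$ gives a fixed point of the modified word only if $v_0\in\{y_n,v_n\}$, and then the path visits some tile twice.

We bound the probability of a first repetition. By construction, $y_j$ is never in the tile of $v_{j-1}$. Condition on the path $v_0,y_1,\dots,v_{j-1},y_j$, and suppose that it lies in $2j$ different tiles. The conditioning prescribes exactly $j-1$ matched pairs of tiles, and the tile of $y_j$ is not among them. So $v_j$ is uniform on a set of at least $m-n$ points, where $m=\min m_\theta\to\infty$. Let $L$ be the largest size of a type. Since $a_{j+1}$ is injective, at most $4nL$ values of $v_j$ put $v_j$ or (for $j<n$) $y_{j+1}$ in one of the $2j$ earlier tiles. Summing over $j$, a repetition has probability at most $4n^2L/(m-n)$. This tends to $0$ uniformly in $v_0$, which proves \eqref{E-free}.
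\end{proof}

\begin{corollary}\label{C-amenable}
If $H$ is amenable and $s(H)>-\infty$, then $s(H)=1-\beta$.
\end{corollary}

\begin{proof}
Fine models exist for arbitrarily large $d$. With $K$ as in Lemma \ref{L-few}, the conjugates of one of them have at least $d!\,d^{-(\beta+\e)d}$ different restrictions to $K$. Hence $s(H)\geq1-\beta$.

Conversely, fix a finite set $E\subset\bb H$. Choose $F,\delta$ so that Proposition \ref{P-glue} applies for large $d$, with $G_1=G_2=H$ and $(K,W,\eta)=(E,\emptyset,\e)$. Given $\sigma_1\in\SA_H(F,\delta,d)$, count the pairs $(\sigma_2|_E,u)$ with $\sigma_2\in\SA_H(F,\delta,d)$ and $\sigma_2^u$ within $\e$ of $\sigma_1$ on $E$. The proposition and \eqref{E-ball} give
\[
|\SA_H(F,\delta,d)|_E\;d^{(\beta-\e)d}\le d!\;d^{\e|E|d}.
\]
As $\e$ is arbitrary, $s_E(H)\le1-\beta$.
\end{proof}

\section{Adding units}\label{S-units}

\begin{lemma}\label{L-units}
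Let $H$ be any subgroupoid of a pmp groupoid on $X$, with $\lambda:=\h(H^0)>0$, and let $H^+:=H\cup X$. Then $s(H^+)=\lambda s(H)$ and $\underline s(H^+)=\lambda\underline s(H)$.
\end{lemma}

\begin{proof}
Assume $\lambda<1$. Write $s\in\bb{H^+}$ as $s'+s''$, with $s'=s\cap H$ and $s''\subset X\setminus H^0$. Both $s\mapsto s'$ and $s\mapsto s''$ are multiplicative, and $\tau(s)=\lambda\tau_H(s')+\h(s'')$, where $\tau_H$ is the normalized trace of $H$. Fix a finite set $E\subset\bb{H^+}$, and put $E'=\{s':s\in E\}$ and $d'=\lfloor\lambda d\rfloor$.

Let $F\supset E$ and $\delta$ be given. The sets $s''$, $s\in F$, cut $X\setminus H^0$ into finitely many pieces. Allot the points of $[d]\setminus[d']$ to these pieces in proportion to their measures, up to rounding. For a model $\rho$ of $H$ on $[d']$ and $s\in F\cup F^2$, let $\sigma(s)$ be $\rho(s')$ plus the projection onto the points allotted to $s''$; define $\sigma$ arbitrarily elsewhere. If $\rho$ is fine then $\sigma\in\SA_{H^+}(F,\delta,d)$, and $\sigma|_E$ determines $\rho|_{E'}$. So for some $F',\delta'$ and all large $d$,
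\[
|\SA_H(F',\delta',d')|_{E'}\le|\SA_{H^+}(F,\delta,d)|_E .
\]

Conversely, let $F',\delta',\e$ be given, and let $\sigma$ be a fine model of $H^+$. By Lemma \ref{L-poly}, $\sigma(H^0)\approx\sigma(H^0)^*\sigma(H^0)$, which is a diagonal projection of trace $\lambda+o(1)$. Choose a diagonal projection $P\approx\sigma(H^0)$ of rank $d'$. For $t\in\bb H$ put $\rho(t)=P\sigma(t)P\approx\sigma(t)$. Identifying the support of $P$ with $[d']$ in increasing order, we get $\rho\in\SA_H(F',\delta',d')$. Moreover $\sigma(s)\approx\rho(s')+\sigma(s'')^*\sigma(s'')$. Thus $\sigma|_E$ is determined to within $\e$ by $\rho|_{E'}$ and $|E|+1$ diagonal projections. By \eqref{E-ball}, for some $F,\delta$ and all large $d$,
\[
|\SA_{H^+}(F,\delta,d)|_E\le2^{(|E|+1)d}\,d^{\e|E|d}\,|\SA_H(F',\delta',d')|_{E'} .
\]

As $d$ increases, $d'$ runs through all positive integers, and $d'\log d'\sim\lambda d\log d$. The two inequalities therefore give $s_E(H^+)=\lambda s_{E'}(H)$ and $\underline s_E(H^+)=\lambda\underline s_{E'}(H)$. Take the supremum over $E$.
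\end{proof}

\section{Double counting and the proof of Theorem \ref{T-main}}\label{S-proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Replace each $G_i$ by $G_i\cup X$. This preserves the free product decomposition. It also preserves the amenability of $G_3$: extend the $\xi^n$ by $1$ on the new units. By Lemma \ref{L-units}, it preserves $s$-regularity and each term of the formula. (If $\h(G_3^0)=0$, the new $G_3$ is $X$. Its fine models are close to diagonal projections, so $s(X)=0$ by \eqref{E-ball}.) We are now in the setting of \S\ref{S-pairs} with $H=G_3$, and we may suppose that $G_1$ is $s$-regular.

Models restrict to subgroupoids. So if $s(G_1)$ or $s(G_2)$ is $-\infty$, then $s(G)=-\infty$. Otherwise $s(H)>-\infty$, and by Corollary \ref{C-amenable} we must show that
\[
s(G)=s(G_1)+s(G_2)-1+\beta .
\]
For finite sets $E_i,F_i\subset\bb{G_i}$ and $\delta'>0$, let $\Omega_i$ be the set of restrictions to $E_i$ of the models in $\SA_{G_i}(F_i,\delta',d)$. Conjugation by any $u$ permutes $\Omega_2$. Hence every subset $\Omega\subset\Omega_1\times\Omega_2$ satisfies
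\begin{equation}\label{E-count}
d!\,|\Omega|=\sum_{(\rho_1,\rho_2)\in\Omega_1\times\Omega_2}\bigl|\{u\in\Sym(d):(\rho_1,\rho_2^u)\in\Omega\}\bigr| .
\end{equation}

\emph{The upper bound.} Fix $\e$, and let $E_1$ and $E_2$ both contain the set $K$ of Lemma \ref{L-few}. Let $\Omega$ consist of the pairs $(\sigma|_{E_1},\sigma|_{E_2})$ with $\sigma\in\SA_G(F_1\cup F_2,\delta',d)$. The two members of such a pair agree on $K$. So once $F_1,F_2,d$ are large and $\delta'$ is small, each term in \eqref{E-count} is at most $d^{(\beta+\e)d}$, and
\[
d!\,|\SA_G(F_1\cup F_2,\delta',d)|_{E_1\cup E_2}\le|\Omega_1|\,|\Omega_2|\,d^{(\beta+\e)d}.
\]
Since $\log d!\sim d\log d$, this gives
\[
s_{E_1\cup E_2}(G)\le s_{E_1}(G_1)+s_{E_2}(G_2)-1+\beta+\e .
\]
As $s_E(G)$ increases with $E$, Lemma \ref{L-gen} yields $s(G)\le s(G_1)+s(G_2)-1+\beta$.

\emph{The lower bound.} Fix $E_1,E_2$, a finite set $F\subset\bb G$, and $\delta,\e$. Take $K,W,\eta$ from Lemma \ref{L-extend}. Then choose $F_1,F_2,\delta'$ so that both that lemma and Proposition \ref{P-glue} apply for large $d$. Let $\Omega$ consist of the pairs in $\Omega_1\times\Omega_2$ that are within $\e$, in every coordinate, of $(\sigma|_{E_1},\sigma|_{E_2})$ for some $\sigma\in\SA_G(F,\delta,d)$. By these two results, each term in \eqref{E-count} is at least $d^{(\beta-\e)d}$. Bounding $|\Omega|$ by \eqref{E-ball}, we obtain
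\begin{equation}\label{E-lower}
|\Omega_1|\,|\Omega_2|\,d^{(\beta-\e)d}\le d!\;d^{\e(|E_1|+|E_2|)d}\,|\SA_G(F,\delta,d)|_{E_1\cup E_2}.
\end{equation}
Take logarithms, divide by $d\log d$, and use $\limsup(a_d+b_d)\geq\liminf a_d+\limsup b_d$. Since $\e,F,\delta$ are arbitrary,
\[
s_{E_1\cup E_2}(G)\geq\underline s_{E_1}(G_1)+s_{E_2}(G_2)-1+\beta .
\]
The supremum over $E_1$ and $E_2$ gives $s(G)\geq\underline s(G_1)+s(G_2)-1+\beta$. As $\underline s(G_1)=s(G_1)$, the formula is proved.

Taking lower limits throughout in \eqref{E-lower} gives $\underline s(G)\geq\underline s(G_1)+\underline s(G_2)-1+\beta$. If $G_2$ is also $s$-regular, the right side equals $s(G)$, so $G$ is $s$-regular.
\end{proof}

\end{document}
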